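# A Fejér–Riesz theorem for real algebraic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polynomial of degree $d$ that is nonnegative on a compact semialgebraic subset of a nonsingular real curve has a denominator-free sum-of-squares certificate of degree at most $d+c$, for any saturated description of the set. We prove this in every genus and for operator coefficients, with $c$ independent of $d$ and of the Hilbert space. This answers Scheiderer's question on the nature of degree bounds on curves. For positivity on the whole real curve, $c$ grows at most polynomially in the height of the equations, and polynomial growth occurs. We also classify the singular compact curves that admit such a bound.

## 1. Results

Let $C\subset\mathbb A^n$ be a reduced affine curve over $\mathbb R$. Put $A=\mathbb R[C]$, and let $A_d$ consist of the restrictions of polynomials of degree at most $d$.

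For complex Hilbert spaces $H,H'$, an *operator polynomial of degree at most $d$* is an element $G\in A_d\otimes B(H,H')$. The adjoint $G^*$ is taken coefficientwise. The target $H'$ is arbitrary, so a finite sum of squares $G^*G$ is again such a square. Taking the square root of the Gram operator rewrites $G^*G$, in the same degree, as a finite sum of squares with coefficients in $B(H)$. For $H=\mathbb C$ it is a sum of squares of real polynomials.

Let $h_0=1$, let $h_1,\dots,h_r\in A$, and put
$$K=\{x\in C(\mathbb R):h_i(x)\ge0\text{ for all }i\}.$$
This description is *saturated* if every $f\in A$ that is nonnegative on $K$ equals $\sum h_i\sigma_i$ with sums of squares $\sigma_i$. For irreducible $C$, the set $K$ is *virtually compact* if some nonconstant element of $A$ is bounded on it. Compact sets are virtually compact.

### Previous results

**Curves.** On a nonsingular curve, every closed, virtually compact semialgebraic set has a saturated description. If $C(\mathbb R)$ is compact, every nonnegative element of $A$ is a sum of squares [S03].

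Scheiderer [S18] proved that the degrees in these representations are bounded by some function of $\deg f$. His proof gives no information about that function. Explicit bounds were known in genus zero and, for $K=C(\mathbb R)$, in genus one [S11]. In [S18] he asks for "a more constructive approach" and for "information on the nature of the degree bounds".

**Operator coefficients.** Following [Z, SZ], Jindal and Zalar [JZ] recently proved the bound $d+c$ for compact subsets of the line and of the circle. Both are curves of genus zero.

**Other bounds.** The bounds for curves in [BSV] use a denominator depending on $f$. The general rates announced in [B+] concern $f+\varepsilon$ and diverge as $\varepsilon\to0$. For compact sets of dimension at least two there is no bound in terms of $\deg f$ [S05].

### New results

**Theorem A.** *Let $C$ be nonsingular and geometrically irreducible. Let $K$ be infinite and virtually compact, with a saturated description. There is a constant $c$ such that, for all $H$ and $d$, every hermitian $F\in A_d\otimes B(H)$ with $F\succeq0$ on $K$ has a representation*
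$$F=\sum_{i=0}^r h_i\,G_i^*G_i,\qquad \deg h_i+2\deg G_i\le d+c.$$

**Theorem B.** *For all $n,\delta$ there is an exponent $\beta$ with the following property. Let $C\subset\mathbb A^n$ be nonsingular and geometrically irreducible, with $C(\mathbb R)$ compact and nonempty. Suppose $C$ is the zero set of integer polynomials of degree at most $\delta$, with coefficients of absolute value at most $\eta$, where $\eta\ge2$. Then Theorem A for $r=0$ holds with $c\le\eta^\beta$.*

*On the curve $y^2=x(1-x)(1+M^2x^2)$, every valid constant satisfies $c\ge\frac14\sqrt M-1$.*

**Theorem C.** *Let $C$ be reduced, with $C(\mathbb R)$ compact and Zariski dense. The following are equivalent.*

1. *There is $c$ such that, for every $d$, each nonnegative $f\in A_d$ is a sum of squares of polynomials of degree at most $(d+c)/2$.*
2. *The conclusion of Theorem A holds with $r=0$.*
3. *Every singular point of $C$ is real and has completed local ring $\mathbb R[[t_1,\dots,t_k]]/(t_it_j:i\ne j)$ for some $k$.*

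To my knowledge, Theorem A is new even for scalars when the genus is at least two, or when the genus is one and $K\neq C(\mathbb R)$. For matrices it is new in every positive genus. Theorem C and the upper bound in Theorem B are also new. The lower bound adapts an argument of [S11]. I do not determine the best exponent $\beta$.

For compact $K$, Theorem A has two direct consequences. The moment–SOS hierarchy for minimizing the least eigenvalue of $F$ is exact in degree $d+c$. Dually, if matrix moments up to degree $d+c$ have positive semidefinite moment and localizing matrices, then those up to degree $d$ come from a matrix measure on $K$. The latter follows by separation, since the moment cone is closed.

### Method

From Fritzsche, Kirstein and Mädler [FKM] we take the Moore–Penrose formula for canonical moments, used in our proof of the known interval case (Lemma 1). Similarly, by Douglas' lemma, an inequality $0\preceq F\preceq B^*B$ is encoded by a *canonical moment* $\Gamma$, with
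$$F=B^*\Gamma B,\qquad 0\preceq\Gamma\preceq I.$$
No invertibility is needed, so this step is insensitive to the size and conditioning of $F$. We use it to strip off isolated points.

We move the interval theorem to a curve by a trace form along a map built from Ahlfors functions. Positivity of trace forms goes back to Hermite; see [KS] for real fibered maps. This produces a denominator independent of $F$, whose zeros can be moved.

On the line, [JZ] also transfer positivity to $[0,1]$, use a multiplier independent of $F$, and apply Douglas' lemma at isolated points. They remove their multiplier with the Fejér–Riesz theorem on $\mathbb R$. In positive genus that theorem is what must be proved, so we glue two coprime denominators instead.

## 2. The interval

The next lemma is a weighted form of the known operator Markov–Lukács theorem. A polynomial of negative degree is zero.

**Lemma 1.** *Let $a_1,\dots,a_k\in\mathbb Z$. Let $\Phi=(\Phi_{ij})$ be a $k\times k$ matrix over $B(H)[t]$, positive semidefinite on $[0,1]$, with $\deg\Phi_{ij}\le a_i+a_j$. Then*
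$$\Phi_{ij}=tP_i^*P_j+(1-t)Q_i^*Q_j,\qquad \deg P_i,\ \deg Q_i\le a_i.$$

*Proof.* First let $k=1$ and $a_1=m\ge0$. In any such representation, interpolation on $[\frac13,\frac23]$ bounds the Gram operators of $P,Q$ by a multiple of $\max_{[0,1]}\|\Phi\|$ that depends only on $m$. By compressing to finite-dimensional subspaces and taking weak limits, we may assume $\dim H<\infty$. The same bound shows that the cone of polynomials $tP^*P+(1-t)Q^*Q$ with $\deg P,\deg Q\le m$ is closed.

Suppose $\Phi=\sum\Phi_lt^l$ lies outside this cone. Separation gives hermitian matrices $s_0,\dots,s_{2m+1}$ with $\sum\operatorname{tr}(s_l\Phi_l)<0$, whose Hankel matrices $S=(s_{i+j})_{i,j=0}^m$ and $S'=(s_{i+j+1})_{i,j=0}^m$ satisfy $0\preceq S'\preceq S$. Using the Moore–Penrose inverse, form the canonical moment
$$\Gamma=(S^{1/2})^+S'(S^{1/2})^+,\qquad0\preceq\Gamma\preceq I.$$
Let $V_j$ be the block columns of $S^{1/2}$. Then $V_i^*\Gamma V_j=s_{i+j+1}$. For $j<m$ this equals $V_i^*V_{j+1}$, so $\Gamma V_j=V_{j+1}$. Hence $s_l=V_0^*\Gamma^lV_0$ for $l\le2m+1$. With the spectral decomposition $\Gamma=\sum\lambda\Pi_\lambda$ we get
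$$\sum_l\operatorname{tr}(s_l\Phi_l)=\sum_\lambda\operatorname{tr}\big(V_0^*\Pi_\lambda V_0\,\Phi(\lambda)\big)\ge0,$$
a contradiction.

In general, take $m\ge\max(0,a_1,\dots,a_k)$ and apply the first case to $(t^{2m-a_i-a_j}\Phi_{ij})$ on $H^k$. The $i$-th diagonal entry is $O(t^{2(m-a_i)})$ as $t\downarrow0$. So the $i$-th block columns of both factors are divisible by $t^{m-a_i}$. Divide by this power. ∎

## 3. Universal denominators

Let $X$ be a smooth, projective, geometrically irreducible real curve of genus $g$. We view it as a Riemann surface with conjugation $\tau$. A divisor is *real* if it is $\tau$-invariant.

For a real divisor $D$, let $L(D)\subset\mathbb R(X)$ be its Riemann–Roch space. Write $G\in\mathcal L(D)$ if $G\in L(D)\otimes B(H,H')$ for some $H'$. For a rational operator function this means $\operatorname{ord}_pG\ge-D(p)$ for all $p$. Inequalities for rational functions are required wherever the functions are finite.

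**Lemma 2.** *Let $K\subset X(\mathbb R)$ be nonempty, closed and semialgebraic, without isolated points. Let $Z\subset X\setminus K$ be finite. There is a nonconstant $\psi\in\mathbb R(X)$, finite and unramified on $Z$, whose full complex preimage of $[0,1]$ is $K$. If $K=X(\mathbb R)$, then $\deg\psi$ can be bounded in terms of $g$ and $|Z|$.*

*Proof.* We may assume $Z\neq\emptyset$. Cut $X$ along $K$, using the coordinate $\sqrt z$ at endpoints. This makes $\Omega=X\setminus K$ the interior of a compact bordered Riemann surface, possibly disconnected. We recover $X$ by identifying each border point $b$ with $\tau b$.

Let $p\in Z$. Ahlfors' theorem [A], applied on each component, gives a function $\varphi$ holomorphic up to the border with
$$|\varphi|<1\text{ in }\Omega,\qquad|\varphi|=1\text{ on the border},\qquad\varphi(p)=0\ne\varphi'(p).$$
Its degree on a component of Euler characteristic $\chi$ is at most $2-\chi$.

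Put $\varphi^*=\overline{\varphi\circ\tau}$. For $|\zeta|=1$ define
$$f_p=\frac{1+\zeta\varphi}{1-\zeta\varphi}+\frac{1+\bar\zeta\varphi^*}{1-\bar\zeta\varphi^*}.$$
The derivative $f_p'(p)$ is $2\zeta\varphi'(p)$ plus a power series in $\bar\zeta$. We can therefore choose $\zeta$ with $f_p'(p)\ne0$. For generic $\lambda_p>0$, the function $f=\sum_{p\in Z}\lambda_pf_p$ satisfies $f'\ne0$ and $f\ne1$ on $Z$.

We have $\operatorname{Re}f>0$ in $\Omega$ and $f\circ\tau=\bar f$. On the border $f$ takes values in $i\mathbb R\cup\{\infty\}$, so $f(\tau b)=-f(b)$. Thus
$$\psi=\frac1{1-f^2}$$
descends to a continuous map $X\to\mathbb P^1$. It is holomorphic off $K$, hence everywhere by Morera's theorem. It is real, maps $K$ into $[0,1]$, and maps $\Omega$ outside $[0,1]$. It is finite and unramified on $Z$.

If $K=X(\mathbb R)$, the degrees of the functions $\varphi$ are bounded in terms of $g$. This bounds the number of poles of $f$, and hence the number of zeros of $\psi$, with multiplicity. ∎

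**Proposition 3.** *Let $\psi\in\mathbb R(X)$ be nonconstant, with $K=\psi^{-1}([0,1])\subset X(\mathbb R)$ and ramification divisor $R$. Let $D$ be any real divisor. Every hermitian $F\in\mathcal L(2D)$ with $F\succeq0$ on $K$ has the form*
$$F=\psi\,B_0^*B_0+(1-\psi)\,B_1^*B_1,\qquad B_0,B_1\in\mathcal L(D+R).$$

*Proof.* Put $t=\psi$, and let $\operatorname{Tr}$ be the trace of $\mathbb R(X)/\mathbb R(t)$. The vector bundle $\psi_*\mathcal O(-D)$ on $\mathbb P^1_{\mathbb R}$ splits into line bundles. So there are $f_1,\dots,f_k\in\mathbb R(X)$ and integers $a_i$ such that the $f_i$ form a frame over $\mathbb A^1$ and the $t^{-a_i}f_i$ form a frame at infinity.

Let $f^1,\dots,f^k$ be the trace-dual basis. The different of $\psi$ is $R$, so the trace dual of $\psi_*\mathcal O(-D)$ is $\psi_*\mathcal O(D+R)$. It has frames $f^i$ over $\mathbb A^1$ and $t^{a_i}f^i$ at infinity. Consequently
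$$t^lf^i\in L(D+R)\qquad(0\le l\le a_i).\tag{1}$$

Set $\Phi_{ij}=\operatorname{Tr}(f_if_jF)$. By the choice of frames, this is a polynomial in $t$ of degree at most $a_i+a_j$. For all but finitely many $t\in[0,1]$,
$$\Phi(t)=\sum_{x\in\psi^{-1}(t)}\big(f_i(x)f_j(x)\big)_{ij}\otimes F(x)\succeq0,$$
because the whole fibre lies in $K$. Take $P_i,Q_i$ from Lemma 1 and put
$$B_0=\sum_if^iP_i(\psi),\qquad B_1=\sum_if^iQ_i(\psi).$$
These lie in $\mathcal L(D+R)$ by (1).

For $x,y$ in the same generic fibre, duality gives $\sum_if^i(x)f_i(y)=\delta_{xy}$. Hence $\sum_{i,j}f^if^j\Phi_{ij}=F$, which is the asserted identity. ∎

We next move the extra poles away from any given finite set, and allow isolated points.

**Proposition 4.** *Let $K\subset X(\mathbb R)$ be closed, semialgebraic and infinite, and let $Z\subset X$ be finite. There are an effective real divisor $E$ disjoint from $Z$, and finitely many $w_j\in\mathbb R(X)$, regular on $Z\cup X(\mathbb R)$ and nonnegative on $K$, with the following property.*

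*If $D$ is a real divisor avoiding the isolated points of $K$, then every hermitian $F\in\mathcal L(2D)$ with $F\succeq0$ on $K$ has the form*
$$F=\sum_jw_jB_j^*B_j,\qquad B_j\in\mathcal L(D+E).$$

*Proof.* Enlarge $Z$ so that it is $\tau$-invariant and contains the isolated points of $K$. Let $\mathcal O$ be the ring of real rational functions regular on $Z\cup X(\mathbb R)$. The auxiliary functions below exist by the Chinese remainder theorem on $X$ minus a further conjugate pair of points. We use induction on the number of isolated points.

*No isolated points.* Take $\psi$ from Lemma 2 for the set $Z\setminus K$. Put $\psi_0=\psi$ and $\psi_1=1-\psi$. Choose $u_i\in\mathbb R(X)$ so that $w_i=u_i^2\psi_i$ lies in $\mathcal O$ and has order $0$ or $1$ at each point of $Z$. Proposition 3 gives
$$F=\sum_{i=0}^1w_i\hat B_i^*\hat B_i,\qquad\hat B_i=B_i/u_i.$$

At $p\in Z\setminus K$, both $u_i$ are units and $R(p)=0$. So $\operatorname{ord}_p\hat B_i\ge-D(p)$.

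At $p\in Z\cap K$, the inequality $w_i\|\hat B_i\|^2\le\|F\|$ holds along $K$ near $p$. It gives $1+2\operatorname{ord}_p\hat B_i\ge-2D(p)$, so again $\operatorname{ord}_p\hat B_i\ge-D(p)$.

Take for $E$ the part outside $Z$ of the sum of $R$ and the zero divisors of $u_0,u_1$.

*The Schur step.* Let $p$ be isolated in $K$, and put $K'=K\setminus\{p\}$. Let $E'$ and $w_j$ be the data for $(K',Z)$. Let $J=\{j:w_j(p)>0\}$, and scale so that $w_j(p)=1$ for $j\in J$.

Choose a sum of squares $s\in\mathcal O$ whose only real zero is $p$. Choose $y_0\in\mathcal O$ with a simple zero at $p$ and no other zero in $Z$. For large $\lambda$, the functions
$$y=y_0+\lambda s,\qquad w=\frac{\prod_{j\in J}w_j}{1+\lambda s}$$
lie in $\mathcal O$ and satisfy:

- $y>0$ on $K'$, and $y$ has a simple zero at $p$ and no other zero in $Z$;
- $w(p)=1$, $w\geq0$ on $K'$, and $w\le w_j$ on $K'$ for all $j\in J$.

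Given $F$, write $F=\sum w_jB_j^*B_j$ by induction, and let $B$ be the column $(B_j)_{j\in J}$. All terms are regular at $p$, and $0\preceq F(p)\preceq B(p)^*B(p)$. By Douglas' lemma there is a canonical moment $0\preceq\Gamma\preceq I$ with $F(p)=B(p)^*\Gamma B(p)$. The Schur transform
$$\tilde F=\frac{F-wB^*\Gamma B}{y}$$
is regular at $p$. It is positive semidefinite on $K'$, since $F\succeq wB^*B$ there.

Let $E''$ be the sum of $E'$, the pole divisor of $w$, and the zero divisor of $y$ with $p$ removed. This divisor avoids $Z$, and $\tilde F\in\mathcal L(2D+2E'')$. A second use of the induction hypothesis gives $\tilde F=\sum w_j\tilde B_j^*\tilde B_j$. Therefore
$$F=w\,(\Gamma^{1/2}B)^*(\Gamma^{1/2}B)+\sum_j(yw_j)\,\tilde B_j^*\tilde B_j.$$
The weights $w$ and $yw_j$ are nonnegative on $K$ and independent of $F$. Take $E=E'+E''$. ∎

## 4. Proof of Theorem A

**Proposition 5.** *Let $D$ be an effective real divisor on $X$ with support $S$. Let $K$ be an infinite, relatively closed semialgebraic subset of $X(\mathbb R)\setminus S$ whose closure $\bar K$ does not contain all of $S$. There are $c_0$ and finitely many $W_j\in\mathbb R[X\setminus S]$, nonnegative on $K$, such that for all $m\ge0$ every hermitian $F\in\mathcal L(2mD)$ with $F\succeq0$ on $K$ has the form*
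$$F=\sum_jW_jG_j^*G_j,\qquad G_j\in\mathcal L((m+c_0)D).$$

*Proof.* The affine curve $U=X\setminus(S\setminus\bar K)$ contains $\bar K$. Apply Proposition 4 to $\bar K$ with $Z=\emptyset$, obtaining $E_1$ and $w_{1j}$. Choose $0\ne v_1\in\mathbb R[U]$ that vanishes on $E_1|_U$, with multiplicities, and satisfies $v_1^2w_{1j}\in\mathbb R[U]$ for all $j$.

Apply Proposition 4 again, with $Z$ the zero set of $v_1$ in $U$, obtaining $E_2$ and $w_{2j}$. Choose $v_2$ in the same way, and without zeros in $Z$. Put $u_i=v_i^4$. For $i=1,2$ we get
$$u_iF=\sum_j(v_i^2w_{ij})\,(v_iB_{ij})^*(v_iB_{ij}).\tag{2}$$
The factors $v_iB_{ij}$ have poles only in $S$. They lie in $\mathcal L((m+c_0)D)$, with $c_0$ independent of $m$, $H$ and $F$.

We now use an explicit form of the gluing lemma of [S06]. Since $u_1,u_2$ have no common zero in $U$, there are $a_i\in\mathbb R[U]$ with $a_1u_1+a_2u_2=1$. After scaling the $v_i$, the function $t=1-u_1-u_2$ satisfies $0\le t<1$ on $\bar K$. Put
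$$s_i=1+t+\dots+t^{N-1}+t^Na_i.\tag{3}$$
Then $s_1u_1+s_2u_2=1$. For large $N$, both $s_i$ are nonnegative on the compact set $\bar K$. Multiply (2) by $s_i$ and add. ∎

For a reduced curve $C$, let $\nu:X\to\bar C$ be the normalization of its projective closure. Let $D$ be the pullback of the hyperplane $x_0=0$ at infinity. Then $A_m\subset L(mD)$.

**Lemma 6.** *There is $c_1$ with $A\cap L(mD)\subset A_{m+c_1}$ for all $m\ge0$. If $C$ is geometrically irreducible, $c_1$ is bounded in terms of $\deg\bar C$.*

*Proof.* Let $\ell$ be the length of $\nu_*\mathcal O_X/\mathcal O_{\bar C}$. Multiplication by $x_0^\ell$ kills the stalks of this sheaf at infinity. So for $a\in A\cap L(mD)$ and $k\ge\ell$, the section $x_0^{m+k}a$ lies in $H^0(\bar C,\mathcal O(m+k))$.

From some degree $k_0$ on, all such sections are restrictions of forms. Take $c_1=\max(\ell,k_0)$. In the geometrically irreducible case, $\ell\le p_a(\bar C)\le(\deg\bar C)^2$, and one can take $k_0=\deg\bar C$ by [GLP]. ∎

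**Proof of Theorem A.** A nonconstant element of $A$ that is bounded on $K$ has a pole outside $\bar K$. So Proposition 5 applies, with $m=\lceil d/2\rceil$. By Lemma 6, its factors have degree at most $m+c_0+c_1$.

By saturation, the finitely many weights $W_j$ have scalar representations $\sum h_i\sigma_i$, of degree at most some $N_0$. Substituting them proves the theorem with
$$c=N_0+2c_0+2c_1+1.\qquad∎$$

## 5. Proof of Theorem B

In this section, *bounded* means bounded in terms of $n$ and $\delta$. Let $\Sigma_e$ be the set of sums of squares of elements of $A$ of degree at most $e/2$.

By Bézout's inequality, $\deg\bar C$ is bounded, and hence so are $g$ and $c_1$. By Riemann–Roch and Lemma 6, functions of bounded degree on $X$ are quotients of polynomials of bounded degree, and conversely. Compactness gives $C(\mathbb R)=X(\mathbb R)$.

**Step 1: denominators.** Call $v\in A$ a *denominator with witness* $(\psi,q_0,q_1)$ if:

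- $\psi\in\mathbb R(X)$ is nonconstant and $\psi^{-1}([0,1])=X(\mathbb R)$;
- $q_0,q_1\in\mathbb C(X)$ satisfy $q_0^*q_0=\psi$ and $q_1^*q_1=1-\psi$;
- $\operatorname{ord}_p(vq_i)\ge R(p)$ for $i=0,1$ and every nonreal $p\in C$, where $R$ is the ramification divisor of $\psi$.

Let $F\succeq0$ on $C(\mathbb R)$ have degree at most $d$. Proposition 3 gives $F=B^*B$, where $B$ is the column $(q_0B_0,q_1B_1)$. As $F$ has no real poles, neither has $B$. So $vB$ is regular on $C$. If $v$ and its witness have bounded degree, Lemma 6 gives
$$v^2F=G^*G,\qquad2\deg G\le d+c_2,\tag{4}$$
with $c_2$ bounded.

**Step 2: two coprime denominators of bounded degree.** Let $Z\subset C$ be a $\tau$-invariant set of bounded size. Lemma 2 gives $\psi$ of bounded degree, finite and unramified at the nonreal points of $Z$.

By Witt's theorem [W], every rational function that is nonnegative on $X(\mathbb R)$ is a sum of two squares. So $\psi=q^*q$ for some $q\in\mathbb C(X)$.

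Choose a divisor $T$ with $T+\tau T=\operatorname{div}\psi$ and $|T(p)|\le|\operatorname{ord}_p\psi|$ for all $p$. Then $\operatorname{div}q=T+Y-\tau Y$ for some divisor $Y$. Adding a multiple of a real point to $Y$, we may assume $\deg Y=2g$. The system $|Y|$ then has no base points. So $Y+\operatorname{div}\phi$ is effective and avoids $Z$ for some $\phi\in\mathbb C(X)$.

The function $q_0=q\phi/\phi^*$ satisfies $q_0^*q_0=\psi$. It has bounded degree and is a unit at the nonreal points of $Z$. Construct $q_1$ from $1-\psi$ in the same way.

The conditions on $v$ now require vanishing on an effective real divisor of bounded degree that avoids $Z$. Riemann–Roch gives such a $v\neq0$ of bounded degree with no zeros in $Z$. Do this first for $Z=\emptyset$, obtaining $v_1$. Then do it for the zero set of $v_1$, obtaining $v_2$. The effective Nullstellensatz gives $a_1,a_2\in A$ of bounded degree with
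$$a_1v_1^2+a_2v_2^2=1.\tag{5}$$

**Step 3: certificates of boundedness.** We use a trick of Berr and Wörmann [BW]. With $b_i=a_iv_i$ and $\sigma=(b_1v_2-b_2v_1)^2$, we have
$$(b_1^2+b_2^2)(v_1^2+v_2^2)=1+\sigma.$$
By (4), the product of $1+\sigma$ with any nonnegative polynomial of bounded degree is a sum of squares of bounded degree.

Let $a\in A$ have bounded degree, and choose $\lambda$ larger than $a^2$ and $\sigma$ on $C(\mathbb R)$. Both of the following are sums of squares of bounded degree:
$$\lambda(1+\sigma)-a^2=(1+\sigma)(\lambda-a^2)+\sigma a^2,$$
$$\lambda+\lambda^2/4-\sigma=(1+\sigma)(\lambda-\sigma)+(\sigma-\lambda/2)^2.$$
Adding $\lambda$ times the second to the first shows the same for $\lambda'-a^2$, with a constant $\lambda'$. Adding $(1\pm a)^2$ shows it for $1+\lambda'\pm2a$.

We can therefore rescale $v_i$ and $a_i$, keeping (5), so that for a bounded $e$ and some $\Lambda\ge2$,
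$$t:=1-v_1^2-v_2^2\in\Sigma_e,\qquad\Lambda\pm a_1,\ \Lambda\pm a_2\in\Sigma_e.\tag{6}$$
Fix $e=e(n,\delta)$ so large that the $v_i$, the $a_i$, and numerators and denominators of the witnesses also have degree at most $e/2$.

**Step 4: effective gluing.** Consider any data of these degrees satisfying (5) and (6). Put $\rho=1-1/\Lambda$ and $N=\lceil\Lambda\log\Lambda\rceil$. Then $\Lambda\rho^N\le1$, and
$$\Lambda(\rho-t)=(\Lambda-a_1)v_1^2+(\Lambda-a_2)v_2^2\in\Sigma_{2e}.$$
The polynomials (3) can be written as
$$s_i=\sum_{l=1}^{N-1}t^l+(1-\Lambda\rho^N)+\Lambda(\rho-t)\sum_{l=0}^{N-1}\rho^lt^{N-1-l}+t^N(\Lambda+a_i).$$
Thus $s_i\in\Sigma_{(N+1)e}$. Since $F=s_1v_1^2F+s_2v_2^2F$, equation (4) gives
$$c\le c_2+e\,(\Lambda\log\Lambda+2).\tag{7}$$

**Step 5: the size of $\Lambda$.** After discarding linearly dependent equations, we may regard the defining equations of $C$ as a vector $\mathbf f$ in a fixed $\mathbb R^k$. Consider the statement:

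> There are denominators $v_1,v_2$, witnesses for them, and $a_1,a_2$, of the degrees fixed in Step 3, satisfying (5) and (6).

It can be expressed by a first-order formula in $(\mathbf f,\Lambda)$ over $\mathbb Q$, depending only on $n,\delta$. Indeed:

- Identities in $A$ can be tested on the complex zero set of $\mathbf f$, and membership in $\Sigma_e$ by Gram matrices.
- The condition $\psi^{-1}([0,1])=X(\mathbb R)$ can be tested on $C$ away from the zeros of the denominator of $\psi$. This is because both sets are closed and have no isolated points.
- All orders of vanishing that occur are bounded. The condition $\operatorname{ord}_p\phi\ge l$ says that $|\phi(x)|=O(|x-p|^l)$ on $C$ near $p$.

By quantifier elimination, the formula depends only on the signs of a fixed finite list of integer polynomials in $(\mathbf f,\Lambda)$. Substitute our integer vector $\mathbf f$. By Cauchy's bound, the resulting nonzero polynomials in $\Lambda$ have no roots in $[\eta^{\beta'},\infty)$, for a bounded $\beta'\geq1$.

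By Step 3 the formula holds for all large $\Lambda$. Hence it holds for $\Lambda=\eta^{\beta'}$. Now (7) gives $c\le\eta^\beta$.

**Step 6: the lower bound.** On $y^2=x(1-x)(1+M^2x^2)$ the function $x$ is nonnegative. Suppose $x=\sum g_j^2$ with $\deg g_j\le k$. Write $g_j=p_j(x)+yq_j(x)$, with $\deg p_j\le2k$. Then
$$x=\sum p_j^2+xP,\qquad P=(1-x)(1+M^2x^2)\sum q_j^2.$$
All $p_j$ vanish at $0$, so $P(0)=1$. Also $0\le P\le1$ on $[0,1]$, $P(i/M)=0$, and $m=\deg P\le4k$.

Markov's inequality gives $|P^{(l)}(0)|\le(2m^2)^l$. Taylor expansion yields $1\le\exp(2m^2/M)-1$, so $m>\sqrt M/2$. Taking $2k\le1+c$ proves the bound. ∎

## 6. Proof of Theorem C

Let $\tilde A$ be the normalization of $A$, and let $X,D$ be as in Lemma 6. By the hypotheses, each component of $X$ is geometrically irreducible and has infinitely many real points, and $D$ has no real points. The implication (2)⇒(1) is trivial.

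### (3)⇒(2)

Let $p_1,\dots,p_k\in X(\mathbb R)$ be the points above the singularities. By (3), $A$ consists of the elements of $\tilde A$ that are constant on the fibres of $\nu$.

Let $F\succeq0$ have degree at most $2m$. Apply Proposition 5 on each component, and write the weights as sums of squares by [S03]. This gives $F=B^*B$ with $B\in\mathcal L((m+c')D)$, for a fixed $c'$. If $k=0$, Lemma 6 finishes the proof. Otherwise we modify $B$ so that it descends to $C$.

We first construct $e_i\in\tilde A$, nonnegative on $X(\mathbb R)$, with
$$\sum e_i=1,\qquad e_i(p_j)=\delta_{ij}.$$
Fix $i$. Let $s$ be the sum of the squares of generators of the ideal of $p_i$, scaled so that $s\le1$ on $X(\mathbb R)$. Choose $a\in\tilde A$ vanishing at the other $p_j$, with $a-1$ vanishing to second order at $p_i$. Then $a^2\le1+Ns$ on $X(\mathbb R)$ for a large integer $N$. So $b_i=a^2(1-s)^N$ takes values in $[0,1]$, and $b_i(p_j)=\delta_{ij}$. Put
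$$e_i=b_i\prod_{j<i}(1-b_j)\quad(i<k),\qquad e_k=\prod_{j<k}(1-b_j).$$
Write $e_i=\sum_l\epsilon_{il}^2$ in $\tilde A$. Then $\epsilon_{il}(p_j)=0$ for $j\ne i$.

Polar decomposition gives partial isometries $U_i$ with
$$U_iB(p_i)=F(p_i)^{1/2},\qquad(I-U_i^*U_i)B(p_i)=0.$$
With $U=\sum e_iU_i$, we have the identity
$$I=U^*U+\sum_{i<j}e_ie_j(U_i-U_j)^*(U_i-U_j)+\sum_ie_i(I-U_i^*U_i).$$
Therefore $F$ is the sum of the hermitian squares of
$$UB,\qquad\epsilon_{il}\epsilon_{jl'}(U_i-U_j)B\quad(i<j),\qquad\epsilon_{il}(I-U_i^*U_i)B.$$
The first takes the value $F(p_i)^{1/2}$ at $p_i$, and the others vanish at every $p_i$. So all of them have scalar coefficients in $A$. Their pole orders exceed those allowed for $B$ by a fixed amount, and Lemma 6 gives (2).

### (1)⇒(3)

If every nonnegative element of $A$ is a sum of squares, then all real singular points have the form in (3). This is due to Scheiderer [S03] for irreducible curves and to Plaumann [P] in general. It remains to exclude a nonreal singular point $p$.

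Let $p_1,\dots,p_k\in X$ be the points above $p$. Factor the conductor of $A$ in $\tilde A$ as $\mathfrak c_1\mathfrak c_2$, where $\mathfrak c_1$ is supported above $\{p,\bar p\}$ and $\mathfrak c_2$ elsewhere. Taylor expansion at the $p_i$ identifies
$$Q=\tilde A/\mathfrak c_1^2\cong\prod_{i=1}^k\mathbb C[z_i]/(z_i^{n_i}).$$
The image $Q_0$ of $A$ is a proper local subalgebra. It is a $\mathbb C$-subalgebra by Hensel's lemma. Localization shows that an element of $\mathfrak c_2$ belongs to $A$ exactly when its class lies in $Q_0$. Fix a norm on $Q$.

**Step 1: a character.** There is a nontrivial continuous homomorphism $\chi:Q^\times\to\mathbb R$ vanishing on $Q_0\cap Q^\times$.

If $k\ge2$, take $\chi(\gamma)=\log|\gamma(p_1)/\gamma(p_2)|$. If $k=1$, choose a nonzero complex linear functional $\ell$ annihilating $Q_0$ and take
$$\chi(\gamma)=\operatorname{Re}\,\ell\big(\log(\gamma/\gamma(p_1))\big),$$
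where the logarithm is a finite series. As $Q^\times$ is connected, $\chi$ is nonconstant on every nonempty open set.

**Step 2: a real-rooted function.** We claim that for some $m$ there is $b\in L(mD)$ with $\chi(b)\ne0$, such that $\operatorname{div}b+mD$ is a sum of distinct real points. Totally real divisors of this kind go back to [S00]; here is a direct argument.

Work on one component $X_0$, of genus $g$, and put $D_0=D|_{X_0}$. Choose $l$ with $\mu=l\deg D_0>g$. Consider the map
$$X_0(\mathbb R)^\mu\to\operatorname{Jac}(X_0)(\mathbb R),\qquad(x_i)\mapsto\Big[\sum x_i-lD_0\Big].$$
At a generic tuple, the points are distinct and any $g$ of them impose independent conditions on holomorphic differentials. There the map is a submersion, even after any one coordinate is frozen.

Torsion points are dense in the compact abelian Lie group $\operatorname{Jac}(X_0)(\mathbb R)$. So we may choose such a tuple whose image is killed by some integer $l'\ge1$. Its fibre contains a short path along which every coordinate is strictly monotone. Any $l'$ distinct tuples on this path give a sum of distinct real points linearly equivalent to $ll'D_0$.

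We may replace $l'$ by any multiple. Hence one arbitrarily large $m$ works on all components. Take $m$ so large that $L(mD)\to Q$ is onto. Having the maximal number of simple real zeros is an open condition in $L(mD)$. By Step 1, a small perturbation achieves $\chi(b)\ne0$.

**Step 3: a consequence of the degree bound.** Put $V_N=b^{-N}Q_0\subset Q$. We claim there is $\kappa$, independent of $N$, such that every $\gamma\in V_{2N}$ with $\|\gamma\|\le1$ can be written as
$$\gamma=\sum_{j\le\kappa}\gamma_j^2,\qquad\gamma_j\in V_N,\quad\|\gamma_j\|\le\kappa.\tag{8}$$

Fix a real linear section $\iota:Q\to\tilde A$, and fix $v\in\mathfrak c_2$ with class $1$ in $Q$. Since $\mathfrak c_1$ has no real zeros, there is $z\in\mathfrak c_1^2$ so large on $X(\mathbb R)$ that
$$f=v^2(\iota(\gamma)+z)\ge0\qquad\text{whenever }\|\gamma\|\le1.$$
These functions $f$ range over a bounded subset of a fixed finite-dimensional space, and $f$ has class $\gamma$.

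If $\gamma\in V_{2N}$, then $b^{2N}f$ is a nonnegative element of $A$. By condition (1) and Lemma 6,
$$b^{2N}f=\sum g_j^2,\qquad g_j\in A\cap L((Nm+m_1)D),$$
with $m_1$ independent of $N$ and $\gamma$. The zeros of $b$ are real, so each $g_j$ vanishes at them to order at least $N$. Hence $q_j=g_j/b^N$ lies in $L(m_1D)$, and $f=\sum q_j^2$.

Diagonalizing the Gram matrix on the span of the $q_j$ reduces their number to at most $\dim L(m_1D)$. The inequalities $q_j^2\le f$ on $X(\mathbb R)$ bound them uniformly. Their classes satisfy (8).

**Step 4: the contradiction.** Along some sequence $N\to\infty$, the spaces $V_N$ converge to a subspace $V$ in the Grassmannian of $Q$.

Fix $i$. The ideal $\mathfrak c_1/\mathfrak c_1^2$ lies in $Q_0$, hence in every $V_N$. Choose $\gamma$ in this ideal with nonzero $i$-th component, and choose $l$ with $2^l\ge n_i$. Apply (8) $l$ times, with rescaling, starting from $\gamma\in V_{2^lN}$. This writes $\gamma$ as a sum of boundedly many products, each of $2^l$ uniformly bounded elements of $V_N$.

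Passing to a limit, $\gamma$ is a sum of products of $2^l$ elements of $V$. If all elements of $V$ vanished at $p_i$, the $i$-th component of $\gamma$ would be zero. So $V$ lies in none of the finitely many hyperplanes defined by vanishing at a point $p_i$. It therefore contains a unit $\theta$.

Choose $\theta_N\in V_N$ converging to $\theta$. For large $N$ we have $b^N\theta_N\in Q_0\cap Q^\times$, so
$$N\chi(b)=-\chi(\theta_N)\longrightarrow-\chi(\theta).$$
This contradicts $\chi(b)\ne0$. ∎
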